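# A short proof that the ground states of chiral magic-angle graphene are spanned by ferromagnets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Stubbs, Ragone, MacDonald and Lin proved that the ground space of the flat-band interacting Hamiltonian of chiral twisted bilayer graphene is spanned by ferromagnetic Slater determinants. We give a proof in three short lemmas, based on Liouville's theorem and the canonical anticommutation relations. It uses no theta functions and no Littlewood–Richardson rule, and it treats all spin and valley cases at once. It also removes two hypotheses: the momentum grid need not be fine, and the flat band may have any multiplicity.

## 1. Previous results and what is new

Ferromagnetic Slater determinants were identified as exact ground states of flat-band models of twisted bilayer graphene in [KV, BK, LS]. For the chiral flat-band interacting (FBI) Hamiltonian, Becker, Lin and Stubbs [BLS, SBL] classified the ground states that are single Slater determinants. Stubbs and Zworski [SZ] recently proved a single-valley analogue for continuous momenta, together with coercivity of the Hartree–Fock Hessian.

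It was conjectured in [SBL] that these determinants span the whole many-body ground space. Stubbs, Ragone, MacDonald and Lin proved this and computed the dimension [SRML, Theorems 1, 3, 7, 8]. They assume exactly two flat bands per spin and valley, and a sufficiently fine grid. Theirs is the only proof I know of.

The main new step here is to show that the projected density matrices span *all* matrices on one chiral band. This is stronger than the linear independence lemma of [SRML], which concerns only diagonal matrices. It is also easier to prove, because it needs only local holomorphy. The two proofs compare as follows.

| Task | [SRML] | Here |
|---|---|---|
| Independence of form factors | Theta-function formulas, a Fourier expansion, analytic continuation and two Vandermonde arguments (App. A) | A Wronskian and Taylor's theorem (Lemma 1) |
| Separating the chiralities | On- and off-lattice cases, double commutators, nonvanishing of form factors and propagation along the grid (§5, App. B) | Two commutators (Lemma 2) |
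| Solving the constraints | Littlewood–Richardson induction over momenta, case by case (§§6–9) | One operator identity (Lemma 3) |

No result of [SRML] is used in the proof. Beyond elementary analysis and linear algebra, we use two textbook facts:

* An elliptic system with real-analytic coefficients has real-analytic solutions, and on a compact torus its kernel is finite-dimensional.
* For the dimension count only, Weyl's formula: the irreducible representation of $\mathsf U(d)$ with highest weight $\lambda$ has dimension $\prod_{s<t}\frac{\lambda_s-\lambda_t+t-s}{t-s}$ [FH, Theorem 6.3].

## 2. The model and the theorem

### One particle

Identify $r\in\mathbb R^2$ with $z\in\mathbb C$, and write $\bar\partial=\partial/\partial\bar z$. Inner products are antilinear in the first argument. Let $\Gamma$ be the moiré lattice and $\Gamma^*$ its dual. The chiral Hamiltonian is $\begin{pmatrix}0&D^\dagger\\ D&0\end{pmatrix}$, where, up to a constant factor,

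$$
D=\begin{pmatrix}\bar\partial-\kappa& W(r)\\ W(-r)&\bar\partial+\kappa\end{pmatrix}. \tag{1}
$$

We allow any $\kappa\in\mathbb C$ and any real-analytic, $\Gamma$-periodic $W$. The usual operator [SZ, §2], with tunnelling potential $\alpha U$ and Dirac points $\pm K$, takes this form after conjugation by $\operatorname{diag}(e^{iK\cdot r},e^{-iK\cdot r})$.

For $k\in\mathbb R^2/\Gamma^*$, put

$$
E_k=\{\psi:\mathbb R^2\to\mathbb C^2\ :\ D\psi=0,\quad \psi(r+\gamma)=e^{ik\cdot\gamma}\psi(r)\ \text{ for all }\gamma\in\Gamma\}.
$$

This is a finite-dimensional space of real-analytic functions. We assume that the angle is **magic**, meaning that $E_k\neq0$ for every $k$.

We use the intravalley inversion symmetry [WZMC]

$$
P\begin{pmatrix}f\\ g\end{pmatrix}(r)=\begin{pmatrix}g(-r)\\ -f(-r)\end{pmatrix}.
$$

Substitution in (1) gives $DP=-PD$. Hence $PE_k=E_{-k}$. Clearly also

$$
\langle P\psi(r),P\phi(r)\rangle=\langle\psi(-r),\phi(-r)\rangle . \tag{2}
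$$

### Form factors

Fix a basis $g_1,g_2$ of $\Gamma^*$ and any integers $n_1,n_2\ge1$. Let $Q=\mathbb Z\,g_1/n_1+\mathbb Z\,g_2/n_2$. The momentum grid is $\mathcal K=Q/\Gamma^*$. Let $\mathbb T=\mathbb R^2/Q^*$ be the corresponding torus, with normalized measure.

Choose a basis $\psi_1,\dots,\psi_N$ of $E=\bigoplus_{k\in\mathcal K}E_k$ that is orthonormal in $L^2(\mathbb T;\mathbb C^2)$, with each $\psi_j$ in some $E_{k_j}$. The form factors are

$$
M_{ij}(q)=\int_{\mathbb T}e^{-iq\cdot r}\,\langle\psi_i(r),\psi_j(r)\rangle\,dr,\qquad q\in Q .
$$

The zero modes of the opposite chirality, those of $D^\dagger$, are $\overline{\psi_j(-r)}$. Their form factors are $\overline{M_{ij}(q)}$.

The second valley is the complex conjugate of the first. Its orbitals $(P\psi_j)(-r)$ and $\overline{P\psi_j(r)}$ again have form factors $M$ and $\overline M$. Thus each of $M$ and $\overline M$ occurs in $d$ *flavours*: $d=1$ without spin or valley, $d=2$ with valley, and $d=4$ with both.

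### Many particles

Let $a_{is},b_{is}$, for $1\le i\le N$ and $1\le s\le d$, be the annihilation operators of these $2Nd$ fermionic modes. Put

$$
A_{ij}=\sum_s a_{is}^\dagger a_{js},\qquad B_{ij}=\sum_s b_{is}^\dagger b_{js}.
$$

Up to a positive constant, the FBI Hamiltonian on Fock space is

$$
H=\sum_{q\in Q}\hat V(q)\,\rho(q)\rho(-q),
$$

where

$$
\rho(q)=\sum_{i,j}\Big[M_{ij}(q)\big(A_{ij}-\tfrac d2\delta_{ij}\big)+\overline{M_{ij}(q)}\big(B_{ij}-\tfrac d2\delta_{ij}\big)\Big]. \tag{3}
$$

Here $\hat V(q)>0$ for all $q$, and the series is assumed to converge. Convergence is automatic for polynomially bounded $\hat V$, since $M(q)$ decays rapidly.

In the setting of [SRML], each $E_k$ is a line. Then $N=|\mathcal K|$, the indices $i,j$ are momenta, and the only possibly nonzero entries of $M(q)$ are $M_{k,k+q}(q)$. These are their scalar form factors. Moreover $A,B$ are their chiral transfer operators $\hat C_\pm$, and $d=N_{occ}$. So (3) is their density operator. See §4 for the choice of momentum origin.

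The group $G=\mathsf U(d)\times\mathsf U(d)$ acts unitarily on Fock space by rotating the flavour indices of the $a$'s and of the $b$'s, in the same way for every $i$. It commutes with all $A_{ij}$ and $B_{ij}$. For $0\le m\le d$, put

$$
\Psi_m=\prod_{i=1}^N\Big(\prod_{s\le m}a_{is}^\dagger\prod_{s\le d-m}b_{is}^\dagger\Big)|\mathrm{vac}\rangle .
$$

The states $g\Psi_m$, with $g\in G$, are the **ferromagnetic Slater determinants**.

**Theorem.** *At any magic angle, for every grid and every $d\geq1$, the ground energy of $H$ is zero and*

$$
\ker H=\bigoplus_{m=0}^d\operatorname{span}\{g\Psi_m:g\in G\}.
$$

*The $m$-th summand is an irreducible representation of $G$, of dimension*

$$
\prod_{1\le s\le m<t\le d}\Big(\frac{N+t-s}{t-s}\Big)^2. \tag{4}
$$

*In particular, a state is a ground state if and only if it is a linear combination of Slater determinants that are ground states.*

The ground space therefore has dimension $2$ for $d=1$, and $(N+1)^2+2$ for $d=2$. For $d=4$ the dimension is

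$$
2+2\cdot\frac{(N+1)^2(N+2)^2(N+3)^2}{36}+\frac{(N+1)^2(N+2)^4(N+3)^2}{144}.
$$

These three cases contain Theorems 3, 7 and 8 of [SRML].

## 3. Proof

### Step 1. Products of zero modes are independent

**Lemma 1.** *At a magic angle, let $\psi_j\in E_{k_j}$, $1\le j\le N$, be linearly independent, with arbitrary momenta $k_j$. Then the $N^2$ functions $\langle\psi_i(r),\psi_j(r)\rangle$ are linearly independent.*

*Proof.* Choose $p$ with $p+k_j\notin\Gamma^*$ for all $j$. Since the angle is magic, there is a nonzero $\phi\in E_p$.

The matrix $D-\bar\partial$ is traceless, so the Wronskian $w_j=\det(\phi,\psi_j)$ satisfies $\bar\partial w_j=0$. Also

$$
w_j(r+\gamma)=e^{i(p+k_j)\cdot\gamma}\,w_j(r),\qquad\gamma\in\Gamma.
$$

Thus $w_j$ is entire and bounded, hence constant. The multiplier differs from $1$ for some $\gamma$, so $w_j=0$.

On a disc where $\phi$ does not vanish, we can therefore write $\psi_j=h_j\phi$ with smooth scalar functions $h_j$. These are holomorphic, because $0=D\psi_j=(\bar\partial h_j)\phi$. They are linearly independent, because a relation among the real-analytic $\psi_j$ on a disc holds everywhere. Consequently, at the centre $z_0$ of the disc, the vectors

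$$
v_n=\big(h_1^{(n)}(z_0),\dots,h_N^{(n)}(z_0)\big)^{\top},\qquad n\ge0,
$$

span $\mathbb C^N$. Otherwise a nontrivial combination of the $h_j$ would have zero Taylor series.

Now suppose $\sum_{i,j}X_{ij}\langle\psi_i(r),\psi_j(r)\rangle=0$ for all $r$. Dividing by $|\phi|^2$ gives $\sum_{i,j}X_{ij}\overline{h_i}\,h_j=0$ on the disc. Applying $\bar\partial^{\,l}\partial^n$ at $z_0$ gives $v_l^\dagger Xv_n=0$ for all $l,n\geq0$. Hence $X=0$. ∎

If $\sum_{i,j}X_{ij}M_{ij}(q)=0$ for all $q\in Q$, then every Fourier coefficient of $\sum_{i,j}X_{ij}\langle\psi_i(r),\psi_j(r)\rangle$ vanishes, so $X=0$. In other words,

$$
\operatorname{span}\{M(q):q\in Q\}=\mathbb C^{N\times N}. \tag{5}
$$

### Step 2. The ground-state equations

For $0\le m\le d$, define the mutually orthogonal, $G$-invariant spaces

$$
\mathcal G_m=\{\Phi:\ A_{ij}\Phi=m\,\delta_{ij}\Phi\ \text{ and }\ B_{ij}\Phi=(d-m)\,\delta_{ij}\Phi\ \text{ for all }i,j\}.
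$$

By the Pauli principle, $\Psi_m\in\mathcal G_m$.

**Lemma 2.** *We have $H\ge0$ and $\ker H=\bigoplus_{m=0}^d\mathcal G_m$.*

*Proof.* Since $\rho(-q)=\rho(q)^\dagger$ and $\hat V>0$, the operator $H$ is nonnegative, and its kernel is the common kernel of the $\rho(q)$.

We first use $P$ to combine the two terms of (3). Since $\mathcal K=-\mathcal K$, the map $P$ is unitary on $E$. Write $P\psi_i=\sum_l u_{li}\psi_l$. The substitution $r\mapsto-r$ and (2) give

$$
\overline{M_{ij}(q)}=\int_{\mathbb T}e^{-iq\cdot r}\langle P\psi_j(r),P\psi_i(r)\rangle\,dr=\sum_{n,l}\overline{u_{nj}}\,u_{li}\,M_{nl}(q).
$$

Take $\sum_i u_{li}b_{is}^\dagger$ as the new $b_{ls}^\dagger$, so that the new $B_{ln}$ is $\sum_{i,j}u_{li}\overline{u_{nj}}B_{ij}$. Because $u$ is unitary, this change of basis leaves each $\mathcal G_m$ unchanged. Equation (3) becomes

$$
\rho(q)=\sum_{i,j}M_{ij}(q)\,R_{ij},\qquad R_{ij}=A_{ij}+B_{ji}-d\,\delta_{ij}.
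$$

By (5), $\ker H$ is exactly the common kernel of the $R_{ij}$. In particular, it contains every $\mathcal G_m$.

Conversely, let $\Phi\neq0$ be killed by all $R_{ij}$. The number operator $\sum_iA_{ii}$ commutes with the $R_{ij}$, so we may assume that $\Phi$ is one of its eigenvectors. For $i\ne j$, the anticommutation relations give

$$
[R_{ii},R_{ij}]=A_{ij}-B_{ji},\qquad [A_{ij},A_{ji}]=A_{ii}-A_{jj}.
$$

If two operators kill $\Phi$, so does their commutator. The first identity, together with $(A_{ij}+B_{ji})\Phi=0$, gives $A_{ij}\Phi=B_{ji}\Phi=0$ for $i\neq j$.

The second identity then shows that $A_{ii}\Phi$ does not depend on $i$. Hence $A_{ii}\Phi=\frac1N\sum_jA_{jj}\Phi=m\Phi$ for some $m$. As an eigenvalue of $A_{ii}$, the number $m$ lies in $\{0,\dots,d\}$. Finally, $R_{ii}\Phi=0$ gives $B_{ii}\Phi=(d-m)\Phi$. So $\Phi\in\mathcal G_m$. ∎

### Step 3. Solving the equations

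**Lemma 3.** *Every nonzero $G$-invariant subspace $\mathcal V\subseteq\mathcal G_m$ contains $\Psi_m$.*

*Proof.* The space $\mathcal V$ is invariant under the complexified generators of $G$,

$$
F_{st}=\sum_j a_{js}^\dagger a_{jt},\qquad F'_{st}=\sum_j b_{js}^\dagger b_{jt}.
$$

Choose a joint eigenvector $\Phi\in\mathcal V$ of the commuting number operators $F_{ss},F'_{ss}$ for which the eigenvalue of $\sum_s s\,(F_{ss}+F'_{ss})$ is smallest. For $s<t$, the operators $F_{st}$ and $F'_{st}$ lower this eigenvalue by $t-s$, so they kill $\Phi$. Write $F_{ss}\Phi=\mu_s\Phi$, where $\mu_s\ge0$.

We show by induction on $s$ that

$$
a_{is}^\dagger\Phi=0\qquad\text{for all }i\text{ and all }s\le m. \tag{6}
$$

Anticommuting two creation operators gives the identity

$$
\sum_t a_{it}^\dagger F_{st}=\sum_{j,t}a_{it}^\dagger a_{js}^\dagger a_{jt}=-\sum_j a_{js}^\dagger A_{ij}. \tag{7}
$$

Apply it to $\Phi$. Since $\Phi\in\mathcal G_m$, the right side gives $-m\,a_{is}^\dagger\Phi$. On the left side:

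* the terms with $t>s$ vanish;
* the term $t=s$ gives $\mu_s\,a_{is}^\dagger\Phi$;
* each term with $t<s$ gives $-a_{is}^\dagger\Phi$, because $a_{it}^\dagger F_{st}=F_{st}a_{it}^\dagger-a_{is}^\dagger$ and $a_{it}^\dagger\Phi=0$ by induction. There are no such terms when $s=1$.

Therefore

$$
(\mu_s+m-s+1)\,a_{is}^\dagger\Phi=0 .
$$

The coefficient is positive for $s\le m$, which proves (6).

By (6), every mode $a_{is}$ with $s\le m$ is occupied in $\Phi$. Since $A_{ii}\Phi=m\Phi$, all other $a$-modes are empty. The same argument applies to the $b$-modes, with $d-m$ in place of $m$. Hence $\Phi$ is a nonzero multiple of $\Psi_m$. ∎

### Proof of the theorem

The span of the orbit $G\Psi_m$ is an invariant subspace of $\mathcal G_m$. Its orthogonal complement in $\mathcal G_m$ is invariant and does not contain $\Psi_m$, so it is zero by Lemma 3. Thus $\mathcal G_m=\operatorname{span}G\Psi_m$, and Lemma 2 gives the stated description of the ground space.

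By Lemma 3 again, any nonzero invariant subspace of $\mathcal G_m$ contains the whole orbit. So $\mathcal G_m$ is irreducible.

Its highest weight vector $\Psi_m$ has weight $(N,\dots,N,0,\dots,0)$ for each factor of $G$. The entry $N$ occurs $m$ times for the first factor and $d-m$ times for the second. Weyl's formula gives $\prod_{s\le m<t}\frac{N+t-s}{t-s}$ for the first factor. The substitution $(s,t)\mapsto(d+1-t,\,d+1-s)$ shows that the second factor gives the same number. This proves (4). ∎

## 4. Remarks

**The momentum origin.** Writing the diagonal constants in (1) as $\mp\kappa$ is a choice of momentum origin. It loses no generality relative to [SRML], whose model is normalized so that

$$
\overline{M_{kk}(q)}=M_{-k,-k}(q)\qquad\text{for }q\in\Gamma^*
$$

(their Proposition 1). Indeed, suppose their origin is $k_0$ in our coordinates, and let $\psi$ span $E_{k_0}$. At their $k=0$, this identity says that $|\psi|^2$ has real Fourier coefficients. So $|\psi|^2$ is even, that is, $|P\psi|^2=|\psi|^2$. By Lemma 1, $\psi$ and $P\psi\in E_{-k_0}$ are proportional, and hence $2k_0\in\Gamma^*$.

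Our proof applies unchanged to the grid $k_0+\mathcal K$. It uses only that the grid is symmetric under $k\mapsto-k$ and that differences of its points lie in $Q$.

**Sources of the ideas.** Wronskians of zero modes and the holomorphic structure of the flat band are familiar from [TKV, PM]. The last paragraph of the proof of Lemma 1 is the classical polarization argument showing that an operator is determined by its Berezin symbol [Be].

The equations defining $\mathcal G_m$, and versions of both commutators in Lemma 2, appear in [SRML, §5]. The gain here is that (5) supplies every $R_{ij}$ at once, which is why no assumption on the grid spacing is needed.

The statement of Lemma 3 is a special case of skew Howe duality [Ho]. Identity (7) proves it directly, so the duality is not invoked. The ferromagnetic multiplets themselves were described in [LS].

**Scope.** Like [SRML], the theorem concerns finite grids. It gives no lower bound on the spectral gap that is uniform in the grid size.
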